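# Transitional asymptotics of the modified Korteweg–de Vries equation for step-like initial data, without lenses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the results of Bertola and Minakov on the leading edge of the shock wave for the modified Korteweg–de Vries equation. The error of the modulated elliptic approximation is bounded in the elliptic and transition zones at once, with one parametrix on a contour that does not shrink. The Khruslov–Kotlyarov solitons are read off from the eigenvalues of a positive integral operator.

## 1. Introduction and results

Let $q(x,t)$ solve the Cauchy problem
$$q_t+6q^2q_x+q_{xxx}=0,\qquad q(x,0)=q_0(x)\to\begin{cases}0,&x\to+\infty,\\ c>0,&x\to-\infty.\end{cases}\tag{1}$$
We are interested in large $t$, and write $\xi=x/(12t)$ and $v=1-3\xi/c^2$.

For the KdV equation, Gurevich and Pitaevskii [GP] predicted that a step turns into a modulated elliptic wave, and Khruslov [Kh] found a train of *asymptotic solitons* at its front. For (1), the solitons were obtained by Khruslov and Kotlyarov [KK], and the elliptic wave by Kotlyarov and Minakov [KM]. Bertola and Minakov [BM] then described the transition between the two. Their Laguerre parametrices have since been used for the nonlinear Schrödinger equation [KM2] and the defocusing mKdV equation [WWWX]. Away from the edges, more general data are treated in [GM].

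We work under Assumptions 1–3 of [BM]. They are recalled in Section 2, together with the spectral weight $w>0$ and the constant $h^*$.

For $-c^2/2<\xi<c^2/3$, the numbers $0<\mu<d<c$ are determined [KM] by
$$\int_0^d(\mu^2-s^2)\,\omega(s)\,ds=0,\qquad \omega(s)=\sqrt{\frac{d^2-s^2}{c^2-s^2}},\qquad \xi=\mu^2+\frac{d^2-c^2}{2}.\tag{2}$$
Put $R(s)=\sqrt{(s^2-c^2)(s^2-d^2)}$, $I_0=\int_0^d|R|^{-1}ds$, and
$$B=24\int_d^c(s^2-\mu^2)\sqrt{\frac{s^2-d^2}{c^2-s^2}}\,ds,\qquad \tau=-\frac{\pi}{I_0}\int_d^c\frac{ds}{|R|},\qquad \Delta=\frac1{I_0}\int_d^c\frac{\ln w}{|R|}\,ds.$$
The elliptic wave of [KM, BM] is
$$q_{el}=\sqrt{c^2-d^2}\;\frac{\Theta(\pi i+i\Omega)}{\Theta(i\Omega)},\qquad \Omega=tB+\Delta,\qquad \Theta(z)=\sum_{j\in\mathbb Z}e^{\tau j^2/2+jz}.$$

**Theorem 1.** *For every $\varepsilon>0$ there is $C=C(\varepsilon,q_0)$ such that*
$$|q-q_{el}|\le\frac{C}{t(c-d)}\qquad\text{if}\quad -\frac{c^2}2+\varepsilon\le\xi<\frac{c^2}3\quad\text{and}\quad t(c-d)\ge C.\tag{3}$$
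*In particular, as $t\to\infty$:*

1. *$q=q_{el}+O(t^{-1})$ for $-\frac{c^2}2+\varepsilon<\xi<\frac{c^2}3-\varepsilon$.*
2. *If $\sigma\in(0,1)$ and $\beta\ge\beta_0>0$, then $q=q_{el}+O(t^{-\sigma})$ for $-\frac{c^2}2+\varepsilon<\xi<\frac{c^2}3-\frac{\beta t^\sigma\ln t}{12t}$.*

This contains all of Theorem 2 of [BM] (we use the arXiv numbering). The third region of that theorem lies between two curves with exponents $\sigma_1<\sigma_2$, and is covered by item 2 with $\sigma=\sigma_1$.

Closer to the front, define the phases
$$\Phi_n=2c(x-4c^2t)+\Big(2n+\frac32\Big)\ln\big(16c^3(2+v)t\big)+\ln\frac{\pi(h^*)^2}{2\,n!\,\Gamma(n+\frac32)}.$$
Let $\widetilde\Phi_n$ be the same expression with $2+v$ replaced by $2$.

**Theorem 2.** *There is $\epsilon_0>0$ such that, as $t\to\infty$,*
$$q(x,t)=\sum_{n=0}^{m-1}\frac{2c}{\cosh\Phi_n}+O\Big(\frac{m^2}t+e^{-\Phi_m}\Big)$$
*uniformly for $0\le4c^2t-x\le\epsilon_0\sqrt t$ and integers $1\le m\le\epsilon_0\sqrt t$.*

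**Corollary 1** (Theorems 4 and 5 of [BM]).

1. *Fix $N\ge1$. For $0\le4c^2t-x\le\frac{N+1/4}{c}\ln t$,*
$$q=\sum_{n=0}^{N-1}\frac{2c}{\cosh\Phi_n}+O(t^{-1})=\sum_{n=0}^{N-1}\frac{2c}{\cosh\widetilde\Phi_n}+O(t^{-1}\ln t).$$
2. *Let $x=4c^2t-\beta t^\sigma\ln t$, with $(\sigma,\beta)$ in a compact subset of $[0,\frac12)\times(0,\infty)$. Let $\widetilde\eta$ be the small root of $\widetilde\eta\ln(8e/\widetilde\eta)=v$, and $n=\lfloor4c^3t\widetilde\eta-\frac14\rfloor$. Then, uniformly,*
$$q=\frac{2c}{\cosh\widetilde\Phi_n}+O(t^{2\sigma-1}\ln t),$$
*where the leading term is read as $0$ if $n=-1$.*

**Remark 1.1.** In [BM] the elliptic estimate starts from the problem of [KM] with opened lenses, and uses Airy parametrices in discs of radius $\asymp c-d$. This requires bounds for the degenerating theta-function solution on shrinking circles, which are stated there without proof. We enclose the whole band $[d,c]$ in one rectangle. No lens is opened, nothing shrinks, and the theta-function solution is bounded by the maximum principle.

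The soliton formulas are obtained in [BM] from Laguerre parametrices, two rational corrections, a conformal normal form and a separate steepest descent analysis. Our Theorem 2 needs no parametrix and follows from the min-max principle.

We do not revisit the expansions of $q_{el}$ in Corollary 1 of [BM], or the higher-order phases in its Theorem 6.

**Remark 1.2.** Several ideas are borrowed.

- The functions $g$, $F$ and $M_{el}$ of Section 3 come from [KM].
- Hermite and Laguerre parametrices around a small band appear in [Cl, BL, BBLP] and [BM, §5]. Here one is used for a band of any length. Another way to avoid Airy parametrices is given in [Pi].
- The operator $\mathcal K$ of Section 4 appears in the Fredholm determinant formula of [GGJMM].
- Lemma 4.1 is a continuous version of the eigenvalue description of multisolitons in [RS]. The rank-one identity behind it is standard for Hankel operators [PT].
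- Bounding such eigenvalues with Blaschke products is classical [FM].

## 2. Preliminaries

Let $1/a(k)$ and $r(k)$ be the transmission and reflection coefficients of $q_0$. They satisfy $\overline{a(-\bar k)}=a(k)$ and $\overline{r(-\bar k)}=r(k)$. On $(ic,0)$, oriented downwards,
$$f:=r_--r_+=\frac{i}{a_+a_-}=\frac i{|a_\pm|^2}.$$

**Assumption 1.** $a$ has no zeros in the upper half-plane off $[0,ic]$.

**Assumption 2.** $a(k)\sim\frac{h^*}2\big(\frac{2ic}{k-ic}\big)^{1/4}$ as $k\to ic$, with $h^*\in\mathbb R\setminus\{0\}$.

**Assumption 3.** $r$ continues analytically to a neighbourhood of $\mathbb R\cup[0,ic]$.

We read Assumption 3 as it is used in [BM]. The function $r$ is analytic and $O((1+|k|)^{-1})$ in a cut strip above $\mathbb R$. It continues through the cut from both sides, and near $ic$ it is analytic in $\sqrt{k-ic}$. Hence
$$w(\kappa):=-if(i\kappa)=\sqrt{c-\kappa}\;\rho(\kappa),\qquad\rho(c)=\frac4{(h^*)^2\sqrt{2c}},\tag{4}$$
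where $\rho$ is analytic near $(0,c]$ and positive on it.

Our starting point is the inverse scattering formula $q=\lim_{k\to\infty}2ikM_{21}$ of [KM]. Here $M$ is the unique solution of the following problem, with $\theta=4k^3+12\xi k$.

**Riemann–Hilbert problem 1.** $M$ is bounded and analytic off $\mathbb R\cup[ic,-ic]$, and $M(\infty)=I$. It satisfies $M_-=M_+J$, where $J(-k)=J(k)^T$ and
$$J=\begin{pmatrix}1&0\\-re^{2it\theta}&1\end{pmatrix}\begin{pmatrix}1&-\bar re^{-2it\theta}\\0&1\end{pmatrix}\text{ on }\mathbb R,\qquad J=\begin{pmatrix}1&0\\fe^{2it\theta}&1\end{pmatrix}\text{ on }(ic,0).$$

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. By uniqueness, $M(-k)=\sigma_2M(k)\sigma_2$.

Put $k=i\kappa$ and $\vartheta=i\theta=4\kappa^3-12\xi\kappa$, and fix a small $\delta>0$. Define $Y(\kappa)=M(i\kappa)$ for $\operatorname{Re}\kappa>\delta$, and
$$Y(\kappa)=M(i\kappa)\begin{pmatrix}1&0\\-r(i\kappa)e^{2t\vartheta}&1\end{pmatrix}\qquad\text{for }0<\operatorname{Re}\kappa<\delta.$$
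Extend $Y$ by the same symmetry. The jumps on $i\mathbb R$ and $(-\delta,\delta)$ cancel.

Let $\mathcal L=[\delta,c]\cup(\delta+i\mathbb R)$, and set $w(\kappa)=ir(i\kappa)$ on the vertical line. From now on real intervals are oriented to the right, and the line is oriented upwards.

**Riemann–Hilbert problem 2.** $Y$ is bounded and analytic off $\pm\mathcal L$, with $Y(\infty)=I$ and $Y(-\kappa)=\sigma_2Y(\kappa)\sigma_2$. On $\mathcal L$,
$$Y_+=Y_-\begin{pmatrix}1&0\\iwe^{2t\vartheta}&1\end{pmatrix}.$$

In these terms $q=-2\lim_{\kappa\to+\infty}\kappa Y_{21}$. Below, $b$ and $C$ denote positive constants that depend only on $q_0$ and the fixed parameters.

## 3. Asymptotics in the elliptic and transition domains

The weight $\omega$ is decreasing, so (2) gives $\mu^2\le d^2/3$. Therefore $\xi\ge-c^2/2+\varepsilon$ implies $d\ge\sqrt\varepsilon$, and $B\asymp c-d$. Our large parameter is $\Lambda=tB/\pi$. Let
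$$U=\{\tfrac34d<\operatorname{Re}\kappa<c+\delta,\ |\operatorname{Im}\kappa|<\delta\}.$$
We take $\delta$ small, independently of $d\in[\sqrt\varepsilon,c]$. In particular, $\rho$ is analytic and nonzero on $\overline U$, and $\operatorname{Re}\kappa^2>\mu^2$ there.

### 3.1. The functions $g$ and $F$

Cut the square roots along $\pm[d,c]$, and take them positive for $\kappa>c$. For $\kappa\notin[-c,c]$, define
$$g(\kappa)=12\int_c^\kappa(s^2-\mu^2)\sqrt{\frac{s^2-d^2}{s^2-c^2}}\,ds.$$
The integrand is even, so $g$ is single-valued. Also $g_-=\overline{g_+}$.

As $\kappa$ goes from $c$ to $d$, the value $g_+$ runs along $[0,iB/2]$. On $[-d,d]$ we have $\operatorname{Im}g_\pm=\pm B/2$. By (2), $\operatorname{Re}g$ vanishes at $0$ and is negative on $(0,d)$. It follows that $g$ is odd and $\operatorname{Re}g=0$ on $i\mathbb R$. The last relation in (2) then gives $g=\vartheta+O(\kappa^{-1})$.

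On $i\mathbb R$ we have $g'\le-b(1+|\kappa|^2)$. For small $\delta$, the same bound holds for $\operatorname{Re}g'$ in $|\operatorname{Re}\kappa|\le\delta$. Hence
$$\operatorname{Re}g\le-b(1+|\kappa|^2)\qquad\text{on }\mathcal L\setminus U.\tag{5}$$

**Lemma 3.1.** *On $U\setminus(-\infty,c]$, the function $g$ omits the half-strip $\{\operatorname{Re}g\le0,\ |\operatorname{Im}g|\le B/2\}$. On $\partial U$, its distance from $[-iB/2,iB/2]$ is at least $b$.*

*Proof.* Since $g>0$ for $\kappa>c$, by symmetry it suffices to consider $\kappa\in\overline U$ with $\operatorname{Im}\kappa>0$. There $\arg(\kappa^2-\mu^2)\in(0,\frac\pi2)$, and the square root in $g'$ has argument in $(-\frac\pi2,0]$. So $\operatorname{Re}g'>0$.

If $\operatorname{Re}\kappa\le d$, vertical integration from the real axis gives $\operatorname{Im}g>B/2$. If $\operatorname{Re}\kappa>d$, integration along the segment from $d$ gives
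$$\operatorname{Re}\frac{g(\kappa)-iB/2}{\kappa-d}>0,$$
so $\operatorname{Re}g>0$ or $\operatorname{Im}g>B/2$.

Together with (5) at $\kappa=\frac34d$, this shows that the distance in question is positive on $\partial U$. The argument also applies to $d=c$, where $B=0$. Continuity in $(\kappa,d)$ and compactness give the uniform bound. ∎

Next define $F$ by
$$\ln F(\kappa)=\frac{\kappa R(\kappa)}\pi\left(\int_0^d\frac{\Delta\,ds}{|R(s)|(s^2-\kappa^2)}-\int_d^c\frac{\ln w(s)\,ds}{|R(s)|(s^2-\kappa^2)}\right).$$
This function is odd, and the choice of $\Delta$ makes it $O(\kappa^{-1})$ at infinity. By the Plemelj formula,
$$F_+F_-=w\ \text{ on }(d,c),\qquad F_-/F_+=e^{i\Delta}\ \text{ on }(-d,d).$$

The weight $\sqrt{(c-s)/(c+s)}$ in place of $w$ would give $F=\big(\frac{\kappa-c}{\kappa+c}\big)^{1/4}$. By (4), the ratio of the two weights is smooth and positive. So $\ln|F|-\frac14\ln\big|\frac{\kappa-c}{\kappa+c}\big|$ is bounded and harmonic in $\{\operatorname{Re}\kappa>0\}\setminus[d,c]$. It vanishes on $i\mathbb R$, and equals $\frac12\ln\rho+\frac14\ln(c+\kappa)$ on $(d,c)$. The maximum principle gives, uniformly in $d$,
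$$|F(\kappa)|\asymp\Big|\frac{\kappa-c}{\kappa+c}\Big|^{1/4},\qquad\operatorname{Re}\kappa\ge0.\tag{6}$$

### 3.2. The model problem

Let $M_{el}$ be analytic off $[-c,c]$, with $M_{el}(\infty)=I$, at most inverse fourth-root singularities at $\pm c,\pm d$, and
$$M_{el,+}=M_{el,-}\,i\sigma_1\ \text{ on }\pm(d,c),\qquad M_{el,+}=M_{el,-}\,e^{i\Omega\sigma_3}\ \text{ on }(-d,d).$$
This problem is solved in [KM]. We record the solution in our notation. Put
$$\gamma=\Big(\frac{(\kappa-c)(\kappa+d)}{(\kappa+c)(\kappa-d)}\Big)^{1/4},\qquad\gamma_{1,2}=\frac{\gamma\pm\gamma^{-1}}2,\qquad A=\frac{\pi i}{2I_0}\int_c^\kappa\frac{ds}{R}.$$
Then
$$M_{el}=\begin{pmatrix}\gamma_1H_1(A)&\gamma_2H_1(-A)\\\gamma_2H_2(A)&\gamma_1H_2(-A)\end{pmatrix},\qquad H_{1,2}(A)=\frac{\Theta(0)\,\Theta(A\mp\frac{\pi i}2-i\Omega)}{\Theta(i\Omega)\,\Theta(A\mp\frac{\pi i}2)}.$$
Indeed, $\gamma_+=i\gamma_-$ and $A_+\equiv-A_-\pmod{2\pi i}$ on $\pm(d,c)$, while $A_+-A_-=\tau$ on $(-d,d)$. Also $A(\infty)=\pi i/2$. The only poles of the theta quotients are at $\kappa=0$, where $\gamma_2$ cancels them.

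Landen's identity $\Theta(\pi i)^2/\Theta(0)^2=(c-d)/(c+d)$ gives
$$-2\lim_{\kappa\to\infty}\kappa\,(M_{el})_{21}=q_{el}.\tag{7}$$

**Lemma 3.2.** *For $\operatorname{Re}\kappa\ge0$,*
$$\|M_{el}^{\pm1}(\kappa)\|\le\Big|\frac{(\kappa+c)(\kappa+d)}{(\kappa-c)(\kappa-d)}\Big|^{1/4}.$$

*Proof.* By Liouville's theorem, $\det M_{el}=1$ and $M_{el}$ is unique. Hence $M_{el}(-\kappa)=\sigma_2M_{el}(\kappa)\sigma_2$ and $M_{el}(\bar\kappa)=\overline{M_{el}(\kappa)}$. So $M_{el}$ is unitary on $i\mathbb R$.

The jumps are constant unitary matrices, so $\ln\|M_{el}\|$ is subharmonic across the cuts. Subtract the logarithm of the claimed bound. The result is subharmonic and bounded above in the right half-plane, and it vanishes on the boundary. Hence it is nonpositive. Finally, $\|M_{el}^{-1}\|=\|M_{el}\|$. ∎

### 3.3. The parametrix

For $\operatorname{Re}z>0$, with principal branches, put
$$\varphi(z)=z+\sqrt{1+z^2},\qquad\zeta(z)=2\int_0^z\sqrt{1+s^2}\,ds=z\sqrt{1+z^2}+\ln\varphi(z).$$
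Then $|\varphi|\ge1$. The function $\zeta$ is the Schwarz–Christoffel map of the right half-plane onto
$$\mathcal D=\mathbb C\setminus\{\operatorname{Re}\zeta\le0,\ |\operatorname{Im}\zeta|\le\pi/2\},$$
and it sends $[-i,i]$ to $[-\frac{i\pi}2,\frac{i\pi}2]$. The following classical estimate, away from the turning points, is proved in the Appendix.

**Lemma 3.3.** *Let $p\in\frac32+2\mathbb Z$ and $|p-\Lambda|\le2$. There is an entire function $y_p$ such that, as $\Lambda\to\infty$,*
$$y_p(z)=\frac{\varphi^{\Lambda-p}e^{-\Lambda\zeta}}{(1+z^2)^{1/4}}\big(1+O(\Lambda^{-1})\big),\qquad y_p(-z)-y_p(z)=\frac{\varphi^{p-\Lambda}e^{\Lambda\zeta}}{(1+z^2)^{1/4}}\big(1+O(\Lambda^{-1})\big),$$
*uniformly for $\operatorname{Re}z\ge0$ and $\operatorname{dist}(z,[-i,i])\ge b$, for any fixed $b>0$.*

Choose such a $p$ with $\chi:=p-\Lambda\in(-2,0]$, and set
$$P=\frac1{\sqrt z}\begin{pmatrix}y_p(z)&y_p(z)-y_p(-z)\\y_{p+2}(z)&y_{p+2}(z)-y_{p+2}(-z)\end{pmatrix},\qquad P_0=\frac{(1+z^2)^{-1/4}}{\sqrt z}\begin{pmatrix}\varphi^{-\chi}&-\varphi^\chi\\\varphi^{-\chi-2}&-\varphi^{\chi+2}\end{pmatrix}.$$
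Then $\det P_0=-4$.

In the region of Lemma 3.3, each entry of $Pe^{\Lambda\zeta\sigma_3}$ equals the corresponding entry of $P_0$ times $1+O(\Lambda^{-1})$. The products that occur in $P_0^{-1}P_0$ are constant multiples of $\varphi^j/(z\sqrt{1+z^2})$, with $j=\pm2$ or $j=\pm(2\chi+2)$. They are bounded in that region because $|j|\le2$. Hence
$$P_0^{-1}Pe^{\Lambda\zeta\sigma_3}=I+O(\Lambda^{-1}).\tag{8}$$
Moreover, $\det P$ is an even entire function of $z$. By (8) and Liouville's theorem, it is a nonzero constant for large $\Lambda$.

By Lemma 3.1 we can define $z(\kappa)$ on $U\setminus(-\infty,c]$ by
$$\zeta(z(\kappa))=\pi g(\kappa)/B,\qquad\text{that is,}\quad\Lambda\zeta=tg.$$
Since $B$ is bounded, the same lemma shows that (8) holds uniformly on $\partial U$.

On the cut, $z_+=-z_-$. This value lies in $i(0,1)$ for $d<\kappa<c$, and in $i(1,\infty)$ for $\kappa<d$. At the endpoints, $|z|\asymp|\kappa-c|^{1/2}$ and $|1+z^2|\asymp|\kappa-d|$, respectively.

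Let $W=(\kappa-c)^{1/4}\rho^{1/2}$, so that $W_\pm=e^{\pm i\pi/4}\sqrt w$ on the cut. By (6), $|F/W|\asymp1$ in $U$. Put
$$\Psi=Y\,(e^{t\vartheta}W)^{-\sigma_3},\qquad\widehat M=M_{el}\,(F/W)^{\sigma_3}.$$

**Lemma 3.4.** *The matrices $\Psi P^{-1}$ and $P_0\widehat M^{-1}$ are analytic in $U$.*

*Proof.* On the whole cut, $\Psi$ and $P$ both have the jump matrix $\begin{pmatrix}-i&0\\i&i\end{pmatrix}$. For $\Psi$ this follows from Problem 2. For $P$ it follows from $z_+=-z_-$ and $(z^{-1/2})_+=-i(z^{-1/2})_-$.

On $(d,c)$ we have $\varphi_+\varphi_-=1$ and $F_+F_-=W_+W_-$. So $P_0$ and $\widehat M$ both have the jump $i\sigma_1$.

For $\kappa<d$, the arguments of $z_\pm$ and $\varphi_\pm$ are $\pm\pi/2$, and those of $1+z_\pm^2$ are $\pm\pi$. So $P_0$ has the jump $(-e^{-i\pi\chi})^{\sigma_3}$. The matrix $\widehat M$ has the jump $(-ie^{itB})^{\sigma_3}$. These agree because $\pi\Lambda=tB$ and $e^{-i\pi p}=i$.

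The two products therefore have at most isolated singularities at $c$ and $d$. Each factor grows at most like an inverse fourth root there, so the singularities are removable. ∎

### 3.4. Proof of Theorem 1

Define
$$E=\begin{cases}\Psi P^{-1}P_0\widehat M^{-1},&\kappa\in U,\\ Y\,\big(e^{t(g-\vartheta)}/F\big)^{\sigma_3}M_{el}^{-1},&\kappa\notin\pm\overline U,\end{cases}$$
and extend it to $-U$ by $E(-\kappa)=\sigma_2E(\kappa)\sigma_2$. The second formula already has this symmetry.

The matrix $E$ is bounded and $E(\infty)=I$. It has no jump in $U$ by Lemma 3.4, and none on $(-\delta,\delta)$ because $\Omega=tB+\Delta$.

On $\partial U\cup(\mathcal L\setminus U)$, the functions $F^{\pm1}$ and $M_{el}^{\pm1}$ are uniformly bounded, by (6) and Lemma 3.2. On $\mathcal L\setminus U$, the jump of $E$ is therefore
$$I+O(e^{2t\operatorname{Re}g})=I+O(e^{-bt(1+|\kappa|^2)})$$
by (5). On $\partial U$, (8) gives
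$$E_{\rm in}^{-1}E_{\rm out}=\widehat M\,P_0^{-1}Pe^{tg\sigma_3}\,\widehat M^{-1}=I+O(\Lambda^{-1}).$$

We now use the small-norm theorem [DZ, DKMVZ]. If the contour consists of a bounded number of segments and rays, and the jump differs from $I$ by a sufficiently small $\epsilon$ in $L^1\cap L^\infty$, then $\lim_{\kappa\to+\infty}\kappa(E-I)=O(\epsilon)$. Here $\epsilon=O(\Lambda^{-1})$.

The diagonal factor in the definition of $E$ tends to $I$, so by (7)
$$q-q_{el}=-2\lim_{\kappa\to+\infty}\kappa E_{21}=O(\Lambda^{-1}).$$
This proves (3).

It remains to compare $\eta=1-d/c$ with $v$. Since $0\le1-\omega\le1-\omega^2=\frac{c^2-d^2}{c^2-s^2}$, relation (2) gives
$$d\Big(\mu^2-\frac{d^2}3\Big)=\int_0^d(\mu^2-s^2)(1-\omega)\,ds=O\Big(\eta\ln\frac e\eta\Big).$$
Hence $v\le C\eta\ln(e/\eta)$. In item 1 we have $v\ge b$, so $\eta\ge b$. In item 2 we have $v\ge bt^{\sigma-1}\ln t$, so $t\eta\ge bt^\sigma$. Both items now follow from (3). ∎

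## 4. Logarithmic and mesoscopic domains

Throughout this section $X=2c(4c^2t-x)\in[0,2c\epsilon_0\sqrt t]$. We use the variable $u=(c-\kappa)/(c+\kappa)$.

### 4.1. The solution as a sum of solitons

On $\mathcal L$, define
$$d\nu=\frac1{2\pi}we^{2t\vartheta}d\kappa,\qquad(\mathcal Kh)(\kappa)=\int_{\mathcal L}\frac{h(s)\,d\nu(s)}{s+\kappa}.$$
By Problem 2 and the Plemelj formula,
$$Y_{j1}(\kappa)=\delta_{j1}+\int_{\mathcal L}\frac{Y_{j2}(s)\,d\nu(s)}{s-\kappa}.$$
The symmetry of $Y$ turns this into $Y_{22}=1+\mathcal KY_{12}$ and $Y_{12}=-\mathcal KY_{22}$. Thus
$$(1+\mathcal K^2)Y_{22}=1,\qquad q=2\int_{\mathcal L}Y_{22}\,d\nu.$$

Let $\mathcal L_0$ be the part of $[\delta,c]$ where $u\le t^{-1/2}$. The measure $\nu$ is positive there. Let $\mathcal K_0$ be the self-adjoint operator with the same kernel on $L^2(\mathcal L_0,\nu)$.

From $2t\vartheta=8t\kappa(\kappa^2-c^2)+X\kappa/c$ we get
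$$|\nu|(\mathcal L)\le Ce^X,\qquad|\nu|(\mathcal L\setminus\mathcal L_0)\le Ce^{X-b\sqrt t}.$$
The kernel is bounded, so $\|\mathcal K-\mathcal K_0\oplus0\|\le Ce^{X-b\sqrt t/2}$ in $L^2(|\nu|)$.

Now $1+\mathcal K^2=(1+i\mathcal K)(1-i\mathcal K)$ and $\|(1\pm i\mathcal K_0)^{-1}\|\le1$. For small $\epsilon_0$, a Neumann series therefore gives
$$q=2\langle(1+\mathcal K_0^2)^{-1}1,1\rangle+O(e^{2X-b\sqrt t/2}),\tag{9}$$
and the error is $O(t^{-1})$.

Next we use
$$\frac1{\kappa+\kappa'}=\frac{2c}{(c+\kappa)(c+\kappa')}\cdot\frac1{1-uu'}.$$
Multiplication by $(c+\kappa)/\sqrt{2c}$ carries $\mathcal K_0$ unitarily to the operator with kernel $1/(1-uu')$ on $L^2(\nu_1)$, where
$$d\nu_1=\frac1{2\pi}we^{2t\vartheta}du\qquad\text{on }[0,t^{-1/2}].$$
This operator is $SS^*$, where $S:H^2\to L^2(\nu_1)$ is restriction from the Hardy space of the unit disc. The operator $S$ is compact and has dense range. So $\mathcal K_0$ has an orthonormal basis of eigenfunctions $e_n$, with eigenvalues $\lambda_0\ge\lambda_1\ge\dots>0$.

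**Lemma 4.1.** *With $\kappa_n=\langle\kappa e_n,e_n\rangle\in(0,c]$,*
$$2\langle(1+\mathcal K_0^2)^{-1}1,1\rangle=\sum_{n\ge0}\frac{2\kappa_n}{\cosh\ln\lambda_n}.$$

*Proof.* The form of the kernel gives $\kappa\mathcal K_0+\mathcal K_0\kappa=\langle\,\cdot\,,1\rangle1$. Hence $|\langle1,e_n\rangle|^2=2\kappa_n\lambda_n$, and the left side equals $\sum4\kappa_n\lambda_n/(1+\lambda_n^2)$. ∎

### 4.2. The eigenvalues

**Lemma 4.2.** *Let $\epsilon=m^2/t$ be small, and $h_n=e^{-\Phi_n}$. For $n<m$,*
$$\lambda_n=h_n(1+O(\epsilon)),\qquad\kappa_n=c+O(m/t).$$
*Moreover, $\sum_{n\ge m}\lambda_n\le Ch_m$.*

*Proof.* Put $T=16c^3(2+v)t$. Then $2t\vartheta=X-Tu+O(tu^2)$, and $w=4(h^*)^{-2}\sqrt u\,(1+O(u))$ by (4). We compare $\nu_1$ with the Laguerre measure
$$d\nu_0=\frac{2e^X}{\pi(h^*)^2}\sqrt u\,e^{-Tu}du\qquad\text{on }(0,\infty).$$
We have $|d\nu_1/d\nu_0-1|\le C(u+tu^2)$ for all $u>0$. For $u>t^{-1/2}$ this is trivial, since $d\nu_1=0$ there. Write $\|\cdot\|_j$ for the norm in $L^2(\nu_j)$.

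The monic orthogonal polynomials of $\nu_0$ are $\pi_n=n!(-T)^{-n}L_n^{(1/2)}(Tu)$. Their squared norms are exactly $h_n$, and
$$h_n/h_{n-1}=n(n+\tfrac12)/T^2.\tag{10}$$
The zeros $u_j$ of $\pi_n$ are positive, with sum $n(n+\frac12)/T$. This sum is $O(\epsilon)$ for $n\le m$.

For polynomials $Q$ of degree at most $m$, the three-term recurrence gives the first estimate below. The second follows from it and the bound on $d\nu_1/d\nu_0$:
$$\|uQ\|_0\le\frac{Cm}t\|Q\|_0,\qquad\|Q\|_1=(1+O(\epsilon))\|Q\|_0.\tag{11}$$

*Upper bound.* Let $n\le m$ and $\pi_n^*=\prod(1-u_ju)$. On $[0,1]$ we have $\pi_n^*=1+O(\epsilon)$. Consider the Blaschke product $\mathcal B_n=\pi_n/\pi_n^*$. The functions $\mathcal B_nu^j$, $j\ge0$, form an orthonormal basis of a subspace of codimension $n$ in $H^2$. By the min-max principle and (11),
$$\sum_{j\ge n}\lambda_j\le\sum_{j\ge0}\|\mathcal B_nu^j\|_1^2=\int\frac{\mathcal B_n^2\,d\nu_1}{1-u^2}\le(1+C\epsilon)h_n.\tag{12}$$

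*Lower bound.* We have $\|\pi_j\|_{H^2}\le\prod(1+u_l)\le1+C\epsilon$. Expand a polynomial $Q$ of degree at most $n$ in $\pi_0,\dots,\pi_n$. The Cauchy–Schwarz inequality, (10) and (11) give
$$\|Q\|_{H^2}^2\le(1+C\epsilon)\|Q\|_0^2\sum_{j\le n}h_j^{-1}\le(1+C\epsilon)\,h_n^{-1}\|Q\|_1^2.$$
These polynomials form a space of dimension $n+1$, so $\lambda_n\ge(1-C\epsilon)h_n$.

*Amplitudes.* Let $n<m$. In $L^2(\nu_1)$ the eigenfunction is $\lambda_n^{-1/2}S\phi$, with $\|\phi\|_{H^2}=1$. Decompose $\phi$ orthogonally in $H^2$ as
$$\phi=Q/\pi_{n+1}^*+\phi_1,\qquad\deg Q\le n,\qquad\phi_1\in\mathcal B_{n+1}H^2.$$
By the integral bound in (12), and by (10),
$$\|\phi_1\|_1\le C\sqrt{h_{n+1}}\le C(m/t)\sqrt{\lambda_n}.$$
Hence $\|Q\|_1\le C\sqrt{\lambda_n}$, and (11) gives $\|u\phi\|_1\le C(m/t)\sqrt{\lambda_n}$. Since $0\le c-\kappa\le2cu$, we conclude that $c-\kappa_n=O(m/t)$. ∎

### 4.3. Proofs of Theorem 2 and Corollary 1

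Insert Lemmas 4.1 and 4.2 into (9). The terms with $n\ge m$ add up to $O(h_m)$. Each term with $n<m$ equals $(1+O(\epsilon))\,2c/\cosh\Phi_n$. By (10), consecutive phases differ by more than $1$, so $\sum_{n<m}1/\cosh\Phi_n$ is bounded. This proves Theorem 2. ∎

For item 1 of the corollary, take $m=N$. In the stated domain, $\Phi_N\ge\ln t-C$ and $\Phi_n-\widetilde\Phi_n=O(v)=O(t^{-1}\ln t)$. Both formulas follow.

For item 2, put
$$G(p)=p\ln(64ec^3t/p),\qquad p_j=2j+\tfrac32,\qquad\widetilde\Lambda=8c^3t\widetilde\eta.$$
Then $X=G(\widetilde\Lambda)$, so $\widetilde\Lambda=O(t^\sigma)$. By the choice of $n$, we have $|p_j-\widetilde\Lambda|\ge1$ for $j\ne n$.

Take $m=n+2=O(t^\sigma)$. For $j\le m$,
$$\Phi_j-\widetilde\Phi_j=O(mv)=O(t^{2\sigma-1}\ln t).$$
Stirling's formula gives $j!\,\Gamma(j+\frac32)\asymp(p_j/2e)^{p_j}$, and hence
$$\Phi_j=G(p_j)-G(\widetilde\Lambda)+O(1).$$
On $(0,p_m]$ we have $G'\ge\ln(t/m)-C$. Therefore $\Phi_m>0$, and $e^{-|\Phi_j|}=O(m/t)$ for $j\le m$, $j\ne n$. In Theorem 2, everything except the $n$-th term is thus $O(m^2/t)$. Replacing $\Phi_n$ by $\widetilde\Phi_n$ completes the proof. ∎

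## Appendix A. Asymptotics of Weber functions

We prove Lemma 3.3; much more complete expansions are given in [O1].

We use the Liouville–Green bound [O2, Ch. 6, Thm. 11.1]. Let $Z''=(p^2+\psi(\zeta))Z$. Take a path from $\zeta_0$ to infinity along which $\pm\operatorname{Re}\zeta$ is nondecreasing and tends to $+\infty$, and put $V=\int|\psi\,d\zeta|$. If $V<\infty$ and $e^{\pm p\zeta}Z\to1$ along the path, then
$$|e^{\pm p\zeta_0}Z(\zeta_0)-1|\le e^{V/p}-1.$$

First let $\Lambda=p=2n+\frac32$, and consider Weber's equation $y''=4p^2(1+z^2)y$. The function $Z=(1+z^2)^{1/4}y$ of the variable $\zeta$ satisfies an equation of the above form, with
$$\psi=\frac{2-3z^2}{16(1+z^2)^3}.$$

Let $y$ be the multiple of the parabolic cylinder function $D_{-p-1/2}(2\sqrt p\,z)$ for which $(1+z^2)^{1/4}e^{p\zeta}y\to1$ as $z\to\infty$ in $\operatorname{Re}z\ge0$.

The solution $\widetilde y(z)=y(-z)-y(z)$ is odd. Hence it is a multiple of the odd solution $e^{pz^2}\mathrm{He}_{2n+1}(2i\sqrt p\,z)$, where $\mathrm{He}$ is the Hermite polynomial. Since $\zeta=z^2+\ln z+\text{const}+o(1)$, the product $(1+z^2)^{1/4}e^{-p\zeta}\widetilde y$ tends to a constant $C_p$ in the same half-plane.

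Let $\zeta_0\in\overline{\mathcal D}$ be at distance at least $b$ from $[-\frac{i\pi}2,\frac{i\pi}2]$. By symmetry we may assume $\operatorname{Im}\zeta_0\ge0$. Move up by $\pi$, and then horizontally to the right (for $y$) or to the left (for $\widetilde y$). Both paths stay in $\overline{\mathcal D}$ and away from the segment. On them $\psi=O((1+|\zeta|)^{-2})$, so $V=O(1)$. This proves both formulas of the lemma, the second with an extra factor $C_p$.

The real axis is also an admissible path for $y$, and $\zeta$ is odd on it. So
$$y(-z)=(1+z^2)^{-1/4}e^{p\zeta(z)}\big(1+O(p^{-1})\big)\qquad\text{for }z>0.$$
Letting $z\to+\infty$ gives $C_p=1+O(p^{-1})$.

For $|p-\Lambda|\le2$, set $y_p(z)=y(z')$ with $z'=z\sqrt{\Lambda/p}$. In the region of the lemma,
$$\frac{1+z'^2}{1+z^2}=1+O(\Lambda^{-1}),\qquad\partial_p\big(p\,\zeta(z')\big)=\ln\varphi(z'),\qquad\partial_p^2\big(p\,\zeta(z')\big)=\frac{-z'}{2p\sqrt{1+z'^2}}=O(\Lambda^{-1}).$$
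Taylor's formula gives $p\,\zeta(z')=\Lambda\zeta(z)+(p-\Lambda)\ln\varphi(z)+O(\Lambda^{-1})$, and the lemma follows. ∎

## References

[BBLP] M. Bertola, R. Buckingham, S. Y. Lee, V. Pierce. Spectra of random Hermitian matrices with a small-rank external source: supercritical and subcritical regimes. arXiv:1009.3894.

[BL] M. Bertola, S. Y. Lee. First colonization of a hard-edge in random matrix theory. arXiv:0804.1111.

[BM] M. Bertola, A. Minakov. Laguerre polynomials and transitional asymptotics of the modified Korteweg–de Vries equation for step-like initial data. *Anal. Math. Phys.* 9 (2019), 1761–1818; arXiv:1711.02362.

[Cl] T. Claeys. The birth of a cut in unitary random matrix ensembles. arXiv:0711.2609.

[DKMVZ] P. Deift, T. Kriecherbauer, K. McLaughlin, S. Venakides, X. Zhou. Strong asymptotics of orthogonal polynomials with respect to exponential weights. *Comm. Pure Appl. Math.* 52 (1999), 1491–1552.

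[DZ] P. Deift, X. Zhou. A steepest descent method for oscillatory Riemann–Hilbert problems. *Ann. of Math.* 137 (1993), 295–368.

[FM] S. Fisher, C. Micchelli. The $n$-width of sets of analytic functions. *Duke Math. J.* 47 (1980), 789–801.

[GGJMM] M. Girotti, T. Grava, R. Jenkins, K. McLaughlin, A. Minakov. Soliton versus the gas: Fredholm determinants, analysis, and the rapid oscillations behind the kinetic equation. arXiv:2205.02601.

[GM] T. Grava, A. Minakov. On the long-time asymptotic behavior of the modified Korteweg–de Vries equation with step-like initial data. *SIAM J. Math. Anal.* 52 (2020), 5892–5993.

[GP] A. Gurevich, L. Pitaevskii. Decay of initial discontinuity in the Korteweg–de Vries equation. *JETP Lett.* 17 (1973), 193.

[Kh] E. Khruslov. Asymptotics of the solution of the Cauchy problem for the Korteweg–de Vries equation with initial data of step type. *Mat. Sb.* 99 (1976), 261–281.

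[KK] E. Khruslov, V. Kotlyarov. Asymptotic solitons of the modified Korteweg–de Vries equation. *Inverse Problems* 5 (1989), 1075–1088.

[KM] V. Kotlyarov, A. Minakov. Riemann–Hilbert problem to the modified Korteveg–de Vries equation: long-time dynamics of the steplike initial data. *J. Math. Phys.* 51 (2010), 093506.

[KM2] V. Kotlyarov, A. Minakov. Dispersive shock wave, generalized Laguerre polynomials and asymptotic solitons of the focusing nonlinear Schrödinger equation. arXiv:1905.02493.

[O1] F. Olver. Uniform asymptotic expansions for Weber parabolic cylinder functions of large orders. *J. Res. Nat. Bur. Standards* 63B (1959), 131–169.

[O2] F. Olver. *Asymptotics and Special Functions.* Academic Press, 1974.

[Pi] M. Piorkowski. Parametrix problem for the Korteweg–de Vries equation with steplike initial data. arXiv:1908.11340.

[PT] A. Pushnitski, S. Treil. Inverse spectral problems for positive Hankel operators. arXiv:2503.22189.

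[RS] S. Ruijsenaars, H. Schneider. A new class of integrable systems and its relation to solitons. *Ann. Physics* 170 (1986), 370–405.

[WWWX] D.-S. Wang, S. Wang, D. Wen, S.-X. Xu. Painlevé IV and Laguerre asymptotics for the defocusing mKdV equation in transition regions. arXiv:2612.37310.
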